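\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newenvironment{pf}{\paragraph{{\sc Proof}}}{\qed\par\medskip}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\wt}{\mathsf{h}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Eht}{\mathcal{E}_{\hbar,\tau}(\g)}
\newcommand{\Yhg}{Y_\hbar(\g)}
\newcommand{\qloop}{U_q(L\g)}
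\newcommand{\Dt}{\otimes_D}
\newcommand{\pr}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Tensor products for elliptic quantum groups]
{Tensor products and $R$--matrices for elliptic quantum groups of Kac--Moody type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a symmetrisable Kac--Moody algebra and $\Eht$ its elliptic quantum
group, whose integrable representations were defined by Gautam and Toledano
Laredo through Drinfeld currents. We construct their tensor product and their
$R$--matrices. The tensor product is defined whenever the currents satisfy the
relations of the shuffle algebra, which is the case for every irreducible
representation, and for every representation in finite type. We attach an
elliptic solution of the dynamical Yang--Baxter equation to each pair of
irreducible representations, and prove that these solutions are the connection
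matrices of the $q$KZ equations of the quantum loop algebra $\qloop$. The main
ingredient is a closed formula for a twist which removes the poles of the
Drinfeld coproduct. Its rational version gives a standard tensor product for the
Yangian of an arbitrary symmetrisable Kac--Moody algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $\g$ be a symmetrisable Kac--Moody algebra, and $\hbar$ a point of infinite
order on the elliptic curve $\C/(\Z+\tau\Z)$. Gautam and Toledano Laredo attached
to these data a category of representations of the elliptic quantum group $\Eht$.
They classified its irreducible objects with the help of a functor $\Theta$ from
representations of the quantum loop algebra $\qloop$ \cite{GTL3}. Our purpose is
to construct the tensor product and the $R$--matrices of this category, and to
show that the latter compute the monodromy of the $q$KZ equations of $\qloop$.
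We make no assumption on the type of $\g$.

\subsection{}
Felder introduced elliptic quantum groups \cite{Fe} as the symmetries behind the
dynamical Yang--Baxter equation
\begin{multline}\label{eq:dybe}
R_{12}(u,\lambda-\hbar\wt^{(3)})R_{13}(u+v,\lambda)R_{23}(v,\lambda-\hbar\wt^{(1)})\\
=R_{23}(v,\lambda)R_{13}(u+v,\lambda-\hbar\wt^{(2)})R_{12}(u,\lambda),
\end{multline}
where $\lambda\in\h^*$ and $\wt^{(j)}$ is the weight of the $j$th factor. The
category of \cite{GTL3} is defined by currents, and comes with neither a tensor
product nor a solution of \eqref{eq:dybe}. The Drinfeld coproduct does give a
product $V(z)\Dt W$, where $V(z)$ is the shift of $V$ by $z\in\C$. However, this
product has poles in $z$, and its commutativity constraint preserves the weights
of the two factors separately. In finite type, the missing structure can be
sought in the Drinfeld--Jimbo presentation of $\qloop$. For general $\g$, no such
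presentation is available.

\subsection{}
Let $x_i^\pm(u)$ be the principal parts of the half--currents of $\Eht$, and set
$\sigma(y;m)=\theta(y+m)/\theta(y)\theta(m)$. All our results derive from the
following operator on $V\otimes W$:
\begin{multline}\label{eq:intro}
\sJ(\lambda)=\sum_{r\geq0}\ \sum_{i_1,\dots,i_r}\oint
\prod_{j=1}^r\theta(d_{i_j}\hbar)\,
\sigma\Bigl(y_j-y_{j-1};(\lambda,\gamma_j)+\tfrac\hbar2(\gamma_j,\gamma_j)\Bigr)\\
\cdot x^-_{i_1}(s_1)\cdots x^-_{i_r}(s_r)\otimes x^+_{i_1}(t_1)\cdots x^+_{i_r}(t_r)\,ds\,dt,
\end{multline}
where $y_0=0$, $y_j=s_j-t_j$ and $\gamma_j=\alpha_{i_j}+\dots+\alpha_{i_r}$. The
individual terms are undefined, because of the poles at $y_j=y_{j-1}$. We show
that their sum is well defined when $V$ and $W$ are \emph{reduced}, that is, when
the currents satisfy all the relations of the Feigin--Odesskii shuffle algebra.
Every irreducible representation is reduced, and in finite type every
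representation is (Proposition \ref{ss:reduced}).

\subsection{}\label{ss:iA}
Let $\mathsf L^S_{\hbar,\tau}(\g)$ be the $\C$--linear category of
representations of $\Eht$ of \cite[\S8.4]{GTL3}. Our first main result (Theorems
\ref{ss:regular}, \ref{ss:cocycle} and \ref{ss:monoidal}) is the following.

\begin{thm}
Let $V,W$ be reduced objects of $\mathsf L^S_{\hbar,\tau}(\g)$. After conjugation
by $\sJ$, the action of $\Eht$ on $V(z)\Dt W$ has a limit $V\otimes W$ at $z=0$.
This product makes the reduced objects into a monoidal category, on which the
forgetful functor has a dynamical tensor structure.
\end{thm}

\subsection{}\label{ss:iB}
The second one (Theorem \ref{ss:R}) provides the $R$--matrices.

\begin{thm}
To every pair $V,W$ of irreducible representations of $\Eht$ there corresponds a
meromorphic function $R_{V,W}(z,\lambda)$ with values in
$\operatorname{End}_\h(V\otimes W)$, which is doubly quasi--periodic in $z$ and is
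given by an explicit Gau\ss{} decomposition. These functions are unitary and
satisfy \eqref{eq:dybe} on every triple of irreducible representations.
\end{thm}

For $\g=\mathfrak{sl}_2$ and $V=W=\C^2$, one recovers Felder's matrix.

\subsection{}\label{ss:iC}
Formula \eqref{eq:intro} has a rational version, with $\theta(x)=x$ and
$\sigma=1/y$, and a trigonometric one. Neither involves $\lambda$, and we treat
the three cases together.

\begin{thm}
The reduced, integrable, category $\cO$ representations of the Yangian $\Yhg$ form
a monoidal category with trivial associator. The action on $V(z)\otimes W$ is
polynomial in $z$, and restricts to the usual tensor product action of $\g$.
Every pair of irreducible representations has a rational $R$--matrix. The same
holds for $\qloop$, with $U_q\g$ in place of $\g$ and $e^{\pm2\pi\iota z}$ in place of $z$.
\end{thm}

\subsection{}\label{ss:iD}
The trigonometric $R$--matrices define $q$KZ equations with step
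$p=e^{2\pi\iota\tau}$. Our last result (Theorem \ref{ss:KD}) is a Kohno--Drinfeld
theorem for them.

\begin{thm}
Let $V_1,\dots,V_n$ be irreducible objects of the category
$\cO^S_{\rm int}(\qloop)$ of \cite[\S8.4]{GTL3}. For a generic twist parameter, the
$q$KZ equations on $V_1\otimes\dots\otimes V_n$ have, in each asymptotic zone, a
fundamental solution given by hypergeometric integrals. The solutions of adjacent
zones are related by the elliptic $R$--matrices of the representations $\Theta(V_j)$.
\end{thm}

\subsection{}
The proofs proceed as follows.
\begin{itemize}
\item[1.] The integrand of \eqref{eq:intro} is an element $k$ of a shuffle
algebra in two sets of variables. Its residue at $s_a=t_{a'}$ reproduces $k$.
\item[2.] Any other element with this property is $k$ times a regular element
(Lemma \ref{ss:main}). This removes the poles of the Drinfeld coproduct.
\item[3.] By the same lemma, the ratio of the two sides of the cocycle equation
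has no poles. Liouville's theorem shows that it is $1$.
\item[4.] Applying the inverse twist to a highest weight vector gives a weight
function. The $q$KZ equations are solved by pairing trigonometric and elliptic
weight functions.
\end{itemize}

\subsection{Twists in finite type}
That the Drinfeld and standard coproducts of $\qloop$ differ by a triangular
factor of the $R$--matrix goes back to Khoroshkin--Tolstoy \cite{KT}. Integral
formulae for this factor were studied by Ding--Khoroshkin--Pakuliak \cite{DKP},
and its relation to weight functions by Enriquez--Khoroshkin--Pakuliak \cite{EKP}.
The Yangian case is due to Gautam--Toledano Laredo--Wendlandt \cite{GTLW}. For
formal $\hbar$, the elliptic twist of $\mathfrak{sl}_2$ was obtained by
Enriquez--Felder \cite{EF}, whose quasi--Hopf picture is the model for Theorem
\ref{ss:iA}, and twists for semisimple $\g$ by Enriquez \cite{En}. Elliptic
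$R$--matrices in finite type were derived from the Drinfeld--Jimbo presentation in
\cite{JKOS,ES}.

\subsection{Kac--Moody type}
The meromorphic Drinfeld product appears in \cite{He,GTL2}. A standard coproduct
for affine Yangians was found by Guay--Nakajima--Wendlandt \cite{GNW}, and the
corresponding twist and $R$--matrices by Appel--Gautam--Wendlandt \cite{AGW}.
Shuffle algebras originate in \cite{FO}. Negu\c{t} showed that in Kac--Moody type
they satisfy relations beyond those of Drinfeld--Serre \cite{Ne1}, which is the
reason for the notion of a reduced representation, and he described simple
modules by iterated residues \cite{Ne2}, as we do in \S\ref{ss:residue}. He also
constructed a coproduct of Drinfeld--Jimbo type on general quantum loop algebras
\cite{Ne3}. We therefore claim no priority for the trigonometric part of Theorem
\ref{ss:iC}, which we need for Theorem \ref{ss:iD}.

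\subsection{Geometric $R$--matrices}
For symmetric $\g$, stable envelopes give rational and elliptic $R$--matrices on
the cohomology of Nakajima varieties \cite{MO,AO}; see \cite{Bo,KS} for shuffle
formulae, and \cite{COZZ} for Yangians attached to quivers with potential.
Yang--Zhao constructed an action of the currents of \cite{GTL3} on elliptic
cohomology \cite{YZ}. We expect our $R$--matrices to agree with those of
Aganagic--Okounkov when both are defined, but we do not prove this. To our
knowledge, elliptic $R$--matrices were not available beyond finite type for
non--symmetric $\g$, nor for general irreducible representations.

\subsection{The $q$KZ equations}
Frenkel--Reshetikhin discovered that connection matrices of the $q$KZ equations
are elliptic solutions of the Yang--Baxter equation \cite{FR}. They were computed
for $\mathfrak{sl}_2$ by Tarasov--Varchenko \cite{TV}, compared with the twist of
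\cite{JKOS} by Konno \cite{Ko}, and computed for Nakajima varieties in \cite{AO}.
The idea of pairing trigonometric and elliptic weight functions is taken from
\cite{TV}.

\subsection{Outline of the paper}
Section \ref{s:reps} describes representations through their principal parts.
The twist is constructed in Section \ref{s:twist}, the tensor product in Section
\ref{s:tensor}, and the $R$--matrices in Section \ref{s:R}. Section \ref{s:weight}
studies weight functions, and Section \ref{s:qKZ} solves the $q$KZ equations.

\section{Representations and shuffle algebras}\label{s:reps}

\subsection{}
We use the notation $\mathbf I,\h,\alpha_i,d_i$ of \cite[\S2.1]{GTL3}, so that
$(\alpha_i,\alpha_j)=d_ia_{ij}$. Set $Q_+=\sum\Z_{\geq0}\alpha_i$ and
$\e(x)=e^{2\pi\iota x}$. We consider three cases:
\[
\begin{array}{llll}
\text{(R)}&\Lambda=0,&\theta(x)=x,&\sigma(y;m)=1/y,\\
\text{(T)}&\Lambda=\Z,&\theta(x)=\sin(\pi x)/\pi,&\sigma(y;m)=2\pi\iota/(1-\e(-y)),\\
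\text{(E)}&\Lambda=\Z+\tau\Z,&\theta\text{ the odd theta function},&
\sigma(y;m)=\theta(y+m)/\theta(y)\theta(m).
\end{array}
\]
In each case $\theta'(0)=1$, and $\hbar$ has infinite order in $\C/\Lambda$. Put
\[
c_{ij}=\frac{\hbar(\alpha_i,\alpha_j)}2,\qquad\kappa_i=\theta(d_i\hbar),\qquad
\zeta_{ij}(x)=\frac{\theta(x-c_{ij})}{\theta(x)},\qquad
\rho_{ij}(x)=\frac{\zeta_{ij}(-x)}{\zeta_{ij}(x)}.
\]
In case (E), $\zeta_{ij}(x+\tau)=\e(c_{ij})\zeta_{ij}(x)$ and
$\sigma(y+\tau;m)=\e(-m)\sigma(y;m)$.

A \emph{tuple} of weight $\beta\in Q_+$ is a list $t=(t_1,\dots,t_r)$ of variables
with colours $i(a)\in\mathbf I$ such that $\sum\alpha_{i(a)}=\beta$. A function of
$t$ is \emph{symmetric} if it is invariant under the group $\Sym_\beta$ of
colour--preserving permutations. We omit subscripts determined by colours, and a
function of one variable evaluated on tuples means a product. For example,
$\zeta(s-t)=\prod_{a,a'}\zeta(s_a-t_{a'})$.

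\subsection{Representations}
A \emph{support} is a countable set $\Sigma\subset\C$ which is stable under
$\pm\hbar/2$ and injects into $\C/\Lambda$. We write $\oint=\oint_\Sigma$ for the
sum of the residues at its points.

\begin{defn}
A representation with support $\Sigma$ is an $\h$--diagonalisable module $V$ with
finite--dimensional weight spaces, satisfying the category $\cO$ and integrability
conditions of \cite[\S2.3]{GTL3}, and endowed with operator--valued functions
$\Phi_i(u)$ of weight $0$ and $x_i^\pm(u)$ of weight $\pm\alpha_i$. On each weight
space, $\Phi_i^{\pm1}$ is meromorphic with poles in $\Sigma+\Lambda$, and
$x_i^\pm$ is rational, vanishes at $\infty$ and has its poles in $\Sigma$. For a
holomorphic germ $g$ along $\Sigma$, set $x_i^\pm(g)=\oint g(u)x_i^\pm(u)du$. The
axioms are as follows.
\begin{itemize}
\item[(L1)] The $\Phi_i(u)$ commute. On $V_\nu$, $\Phi_i$ is rational and equal to
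$1+\hbar(\nu,\alpha_i)/u+O(u^{-2})$ in case (R). It is rational in $\e(u)$, with
limits $\e(\mp\hbar(\nu,\alpha_i)/2)$ as $\im u\to\pm\infty$, in case (T). It is
$1$--periodic with $\Phi_i(u+\tau)=\e(-\hbar(\nu,\alpha_i))\Phi_i(u)$ in case (E).
\item[(L2)] $\Phi_i(u)x_j^\pm(g)\Phi_i(u)^{-1}=x_j^\pm\bigl(\rho_{ij}(u-\cdot)^{\pm1}g\bigr)$.
\item[(L3)] $\theta(u-v\mp c_{ij})x_i^\pm(u)x_j^\pm(v)-\theta(u-v\pm c_{ij})x_j^\pm(v)x_i^\pm(u)$
integrates to zero against every holomorphic germ.
\item[(L4)] $\kappa_i[x_i^+(g),x_j^-(g')]=\delta_{ij}\oint g(u)g'(u)\Phi_i(u)\,du$.
\end{itemize}
\end{defn}

The shift $V(z)$ is given by $\Phi_i(u-z),x_i^\pm(u-z)$, and has support $\Sigma+z$.

\subsection{}\label{ss:dictionary}
Fix a fundamental domain $S$ for $\Lambda$ which is stable under $\pm\hbar/2$. In
cases (R) and (T), the representations supported in $S$ are the integrable,
category $\cO$ representations of $\Yhg$ and $\qloop$, with $q=\e(\hbar/2)$. This
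follows from the rationality of the currents \cite[\S\S2--3]{GTL1}. Up to scalars,
the Drinfeld generators are $x_i^\pm(u^n)$ and $x_i^\pm(\e(nu))$ respectively.

In case (E), the principal parts along $S$ of the half--currents of an object of
$\mathsf L^S_{\hbar,\tau}(\g)$ do not depend on $\lambda$ \cite[\S8.3]{GTL3}, and
(L2)--(L4) are the residues of its defining relations. Conversely, the
computations of \cite[\S\S6.5--6.9]{GTL3} derive these relations from (L1)--(L4) for
\[
\mathfrak X_i^\pm(u,\lambda)=x_i^\pm\bigl(\sigma(u-\cdot\,;(\lambda,\alpha_i))\bigr).
\]
Thus $\mathsf L^S_{\hbar,\tau}(\g)$ consists of the representations supported in
$S$ for which the eigenvalues of the $\Phi_i$ are normalised as in
\cite[\S8.4]{GTL3}. This normalisation is stable under products of eigenvalues.

\subsection{The shuffle algebra}
For a tuple $t$ of weight $\beta$ and an ordering $w=(w_1,\dots,w_r)$ of its
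indices, set
\[
Z_w(t)=\prod_{j<l}\zeta(t_{w_l}-t_{w_j}),\qquad\cJ(t)=\sum_w\cO\cdot Z_w(t),
\]
where $\cO$ is the sheaf of holomorphic functions. Let $\cS_\beta$ be the space
of symmetric germs of $\cJ$ along $\Sigma^r$. The sum $\cS=\bigoplus\cS_\beta$ is
an algebra for the product
$F\circ G=\sum_{t=t'\sqcup t''}F(t')G(t'')\zeta(t''-t')$. Given a presentation
$F=\sum f_wZ_w$, put
\begin{equation}\label{eq:words}
\begin{aligned}
x^+(F)&=|\Sym_\beta|^{-1}\sum_w\oint f_w(t)\,x^+(t_{w_1})\cdots x^+(t_{w_r})\,dt,\\
x^-(F)&=|\Sym_\beta|^{-1}\sum_w\oint f_w(t)\,x^-(t_{w_r})\cdots x^-(t_{w_1})\,dt.
\end{aligned}
\end{equation}

\begin{defn}
A representation is \emph{reduced} if these operators depend only on $F$.
\end{defn}

This condition contains (L3), and passes to subquotients. It gives
$x^+(F)x^+(G)=x^+(F\circ G)$ and $x^-(G)x^-(F)=x^-(F\circ G)$.

If $K(s;t)$ is a germ of $\cJ(s)\cJ(t)$, we write $\pr{x^-(s)\otimes x^+(t),K}$ for
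the result of applying \eqref{eq:words} in both tuples, and similarly for other
combinations. On reduced representations this depends only on $K$, as one sees by
first freezing $t$ at a generic value. A factor such as $\Phi(s)$ inside the
bracket is expanded in Taylor series and kept at the place where it is written.

\subsection{}\label{ss:comm}
\begin{lem}
On a reduced representation, with $u$ a variable of colour $i$,
\begin{align*}
\kappa_i[x_i^+(g),x^-(F)]&=\oint g(u)\,x^-\Bigl(\frac{F(u,t)}{\zeta(t-u)}\Bigr)\Phi_i(u)\,du,\\
\kappa_i[x^+(F),x_i^-(g)]&=\oint g(u)\,x^+\Bigl(\frac{F(u,t)}{\zeta(u-t)}\Bigr)\Phi_i(u)\,du.
\end{align*}
\end{lem}
\begin{pf}
Take a symmetric presentation of $F$, and commute $x_i^+(g)$ through a monomial.
By (L4), a factor $x^-(t_a)$ is replaced by $\kappa_i^{-1}\Phi_i(u)$, with $u=t_a$.
Moving it to the right produces $\zeta(u-t_{a'})/\zeta(t_{a'}-u)$ for each $a'$
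preceding $a$ in $w$. The product of these factors with $Z_{w\setminus a}$ is
$Z_w/\zeta(t-u)$. The sum over $a$ accounts for the ratio of the orders of the
symmetric groups. The second formula is proved in the same way.
\end{pf}

The proof uses reducedness only in weights smaller than that of $F$. Call the
operator attached to a presentation of $0$ a \emph{relation}. Then a non--zero
relation in the $x^\mp$ of minimal weight commutes with all the $x^\pm_i(g)$.

\subsection{}\label{ss:reduced}
Let $V$ be irreducible. By (L2) and (L4), it is spanned by the monomials in the
$x^-$ applied to a common eigenvector $\Omega$ of the $\Phi_i$, and the multiples
of $\Omega$ are the only vectors killed by all the $x^+$. Consequently,
\begin{equation}\label{eq:schur}
\text{an operator on $V$ which lowers weights and commutes with the $x^+$ is zero.}
\end{equation}
Indeed, it would otherwise map a vector of maximal weight outside its kernel to a
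non--zero multiple of $\Omega$.

\begin{prop}
Irreducible representations are reduced. If $\g$ is of finite type, all
finite--dimensional representations are reduced.
\end{prop}
\begin{pf}
On an irreducible $V$, a minimal relation in the $x^-$ vanishes by
\eqref{eq:schur}. A minimal relation in the $x^+$ kills $\Omega$ and commutes
with the $x^-$, so it vanishes too.

In finite type, let $V$ be a counterexample of least dimension, and $X\neq0$ a
relation in the $x^-$ of minimal weight $\beta$. It vanishes on proper
subquotients, and so induces a non--zero map $L_1\to L_2$ from an irreducible
quotient to an irreducible subobject, which commutes with the $x^+$. Let $\mu_j$
be the highest weight of $L_j$, so that its lowest weight is $w_0\mu_j$. The
argument for \eqref{eq:schur} gives $\mu_2\leq\mu_1-\beta$. The $x^+$ generate
$L_1$ from its lowest weight vector, whence $w_0\mu_1-\beta\geq w_0\mu_2$. Since
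$w_0$ changes the sign of heights, these inequalities are incompatible. Relations
in the $x^+$ are treated symmetrically.
\end{pf}

\subsection{The Drinfeld product}\label{ss:drinfeld}
Call $V$ and $W$ \emph{separated} if their supports are disjoint modulo $\Lambda$.
Then $V\Dt W$ is defined, with support $\Sigma_V\cup\Sigma_W$, by
$\Phi_i\mapsto\Phi_i\otimes\Phi_i$ and
\begin{align*}
x_i^+(g)&\mapsto x_i^+(g)\otimes1+\oint_{\Sigma_W}g(u)\,\Phi_i(u)\otimes x_i^+(u)\,du,\\
x_i^-(g)&\mapsto\oint_{\Sigma_V}g(u)\,x_i^-(u)\otimes\Phi_i(u)\,du+1\otimes x_i^-(g).
\end{align*}
Axioms (L1) and (L2) are clear, and the mixed terms in (L4) cancel because
$\rho(x)\rho(-x)=1$. By (L2), currents attached to different supports commute up
to the factor $\rho$. If $V,W$ are reduced, reordering the monomials
\eqref{eq:words} therefore gives
\begin{equation}\label{eq:drinfeld}
\begin{aligned}
x^-(F)&=\sum\pr{x^-(s)\otimes\Phi(s)x^-(t),\tfrac{F(s,t)}{\zeta(s-t)}}
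=\sum\pr{x^-(s)\otimes x^-(t)\Phi(s),\tfrac{F(s,t)}{\zeta(t-s)}},\\
x^+(F)&=\sum\pr{\Phi(t)x^+(s)\otimes x^+(t),\tfrac{F(s,t)}{\zeta(s-t)}}
=\sum\pr{x^+(s)\Phi(t)\otimes x^+(t),\tfrac{F(s,t)}{\zeta(t-s)}},
\end{aligned}
\end{equation}
where the sums are over the weights of $s$ and $t$. Thus $V\Dt W$ is a reduced
representation. The product $\Dt$ is strictly associative.

\section{The twist}\label{s:twist}

\subsection{Kernels}
Let $D\subset\C$ be open. A \emph{kernel} on $D$ is a meromorphic function
$K(s;t)$ of two tuples with entries in $D$, symmetric in each, such that
$K\prod_{i(a)=i(a')}\theta(s_a-t_{a'})$ is a section of $\cJ(s)\cJ(t)$. It is
\emph{regular} if $K$ is itself such a section. We allow formal sums over the
weights of $s$ and $t$, and holomorphic dependence on parameters. Kernels form an
associative algebra for
\[
K*K'=\sum_{s=s'\sqcup s'',\ t=t'\sqcup t''}K(s';t')K'(s'';t'')\,\zeta(s'-s'')\zeta(t''-t').
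\]
If $V,W$ are reduced and separated, then $\pr K=\pr{x^-(s)\otimes x^+(t),K}$ acts
on $V\otimes W$, and $\pr{K*K'}=\pr K\pr{K'}$. If $K$ is regular, separatedness is
not needed, and the action of $\pr K$ on $V(z)\otimes W$ is holomorphic in $z$.

\subsection{}\label{ss:division}
The \emph{numerator} of a function of $(s;t)$ is its product with all the
$\theta(s_a-s_{a'})$ and $\theta(t_a-t_{a'})$, $a<a'$.

\begin{lem}
Let $P$ be a product of affine functions, each involving both an $s$ and a $t$
variable. If a germ $K$ has a holomorphic numerator and $PK\in\cJ(s)\cJ(t)$, then
$K\in\cJ(s)\cJ(t)$.
\end{lem}
\begin{pf}
Let $I_s,I_t$ be the ideals of the local ring $\cO_{s,t}$ generated by the
numerators of the $Z_w(s)$ in $s$, and by those of the $Z_w(t)$ in $t$. A factor
of $P$ is either a unit, or can replace one of the $t$ variables as a coordinate.
It is therefore not a zero divisor modulo $I_s$. The same holds for $I_t$, so the
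numerator of $K$ lies in $I_s\cap I_t$. Since $\cO_{s,t}/I_t$ is flat over $\cO_s$,
this intersection is $I_sI_t$.
\end{pf}

\subsection{Main construction}\label{ss:k}
For $\lambda\in\h^*$, set $m_\lambda(\gamma)=(\lambda,\gamma)+\hbar(\gamma,\gamma)/2$.
In case (E), assume that $m_\lambda(\gamma)\notin\Lambda$ for all non--zero
$\gamma\in Q_+$. Define $k=k(\lambda)=\sum_\beta k_\beta$ by $k_0=1$ and, for $s,t$
of weight $\beta$,
\begin{equation}\label{eq:k}
k_\beta(s;t)=\sum\ \prod_{j=1}^r\kappa_{i_j}\sigma\bigl(y_j-y_{j-1};m_\lambda(\gamma_j)\bigr)
\prod_{j<l}\zeta(s_{a_j}-s_{a_l})\,\zeta(t_{a'_l}-t_{a'_j}).
\end{equation}
The sum is over the orderings $(a_j)$ of $s$ and $(a_j')$ of $t$ which have the
same sequence of colours $(i_j)$. Here $y_0=0$, $y_j=s_{a_j}-t_{a'_j}$ and
$\gamma_j=\alpha_{i_j}+\dots+\alpha_{i_r}$.

For variables $s_0,v$ of colour $i$, define
\[
\partial_{i,v}K(s;t)=\frac{\Res_{s_0=v}K(s_0,s;v,t)}{\zeta(v-s)\,\zeta(t-v)}.
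\]

\begin{thm}\hfill
\begin{enumerate}
\item In cases (T) and (E), $k_\beta$ is $1$--periodic in each variable. In case
(E), it is multiplied by $\e\bigl((\lambda+\hbar\beta/2,\alpha_{i(a)})\bigr)$ under
$t_a\mapsto t_a+\tau$, and under $s_a\mapsto s_a-\tau$.
\item $k$ is a kernel on $\C$.
\item $\partial_{i,v}k=\kappa_ik$ for every $i$.
\item Translate a non--empty set of the $t$ variables by $z$. In case (R), $k_\beta\to0$
as $z\to\infty$. In case (T), $k_\beta\to0$ as $\im z\to-\infty$, and $k_\beta$ is
bounded as $\im z\to+\infty$.
\end{enumerate}
\end{thm}
\begin{pf}
(1) Let $\alpha=\alpha_{i_j}$. Under either shift at position $j$, a term of
\eqref{eq:k} is multiplied by the value of $\e$ at
\[
m_\lambda(\gamma_j)-m_\lambda(\gamma_{j+1})-\tfrac\hbar2(\alpha,\gamma_{j+1})
+\tfrac\hbar2(\alpha,\beta-\gamma_j)=(\lambda+\tfrac\hbar2\beta,\alpha).
\]

(2) By Lemma \ref{ss:division}, we must show that the simple poles along
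$(s_a-t_{a'})-(s_{\bar a}-t_{\bar a'})\in\Lambda$ cancel. By (1) it suffices to
consider the component on which this function is $0$. The terms which are
singular there are those in which $(a,a')$ and $(\bar a,\bar a')$ occupy adjacent
positions $j,j+1$. Exchange these two positions. The residue of
$\sigma(y_{j+1}-y_j;\cdot)$ changes sign. The other factors $\sigma$ are unchanged
on $y_j=y_{j+1}$. So is $\zeta(s_a-s_{\bar a})\zeta(t_{\bar a'}-t_{a'})$, since it
equals $\zeta(x)\zeta(-x)$ with $x=s_a-s_{\bar a}$. The residues thus cancel in pairs.

(3) Only the terms with $y_1=s_0-v$ contribute. Setting $y_1=0$ in their remaining
factors gives $\kappa_i\zeta(v-s)\zeta(t-v)k(s;t)$.

(4) All factors are bounded. If $j$ is the first position occupied by a
translated variable, then $\sigma(y_j-y_{j-1})\to0$ in the stated limit.
\end{pf}

Over a common denominator, (4) is a bound on the degree of a polynomial in $z$ or
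$\e(z)$. It is therefore inherited by the operators obtained by applying currents to $k$.

\subsection{Main Lemma}\label{ss:main}
\begin{lem}
Assume that $(D-D)\cap\Lambda=\{0\}$. If $M$ is a kernel on $D$ such that
$\partial_{i,v}M=\kappa_iM$ for all $i$, then $k^{-1}*M$ is regular.
\end{lem}
\begin{pf}
A term of $K*K'$ has a pole at $s_0=v$ only if both variables go to the same
factor. Hence
\[
\partial_{i,v}(K*K')=\partial_{i,v}K*K'+K^v*\partial_{i,v}K',\qquad
K^v=K\,\frac{\rho(v-s)}{\rho(v-t)}.
\]
For $N=k^{-1}*M$, this gives $k^v*\partial_{i,v}N=0$. As $k^v$ has constant term
$1$, we get $\partial_{i,v}N=0$. Thus $N$ has a holomorphic numerator, and Lemma
\ref{ss:division} applies.
\end{pf}

By Theorem \ref{ss:k} (3), the hypothesis on $M$ holds for $k(\lambda')$ with any
other $\lambda'$. It holds for $k\,f(t)/f(s)$, where the $f_i$ are holomorphic and
invertible on $D$. For any tuple $u$ of parameters, it also holds for
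\begin{equation}\label{eq:M}
M_u^+=\frac{k(u,s;t)}{\zeta(s-u)}\qquad\text{and}\qquad M_u^-=\frac{k(s;u,t)}{\zeta(u-t)},
\end{equation}
provided that the $u_a$ and $u_a\pm c_{ij}$ lie outside $D+\Lambda$. We apply the
lemma to matrix--valued kernels entry by entry. A given weight space involves
only finitely many points of a support, and $D$ will be a union of small discs
about them.

\subsection{}
For reduced, separated $V,W$, define the \emph{twist}
\[
\sJ_{V,W}(\lambda)=\pr{k(\lambda)},\qquad
J_{V,W}(\lambda)=\sJ_{V,W}(\lambda-\hbar\wt^{(1)}),
\]
where $\wt^{(1)}$ is the weight of the vector of $V$ to which the operator is
applied. Both operators are natural in $V$ and $W$. They are \emph{unitriangular},
that is, of the form $1$ plus terms which lower the weight of $V$ and raise that
of $W$. Their matrix coefficients on $V(z)\otimes W$ are meromorphic in $(z,\lambda)$.

We fix a generic $\lambda_0$, and write $k=k(\lambda_0)$ and $\sJ=\sJ(\lambda_0)$
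when no argument is shown. By Lemma \ref{ss:main},
\begin{equation}\label{eq:F}
F_{V,W}(\lambda)=\sJ_{V,W}^{-1}J_{V,W}(\lambda)
\end{equation}
is given by regular kernels near any support. In cases (R) and (T), $J=\sJ$ and $F=1$.

\section{The tensor product}\label{s:tensor}

From now on, all representations are reduced.

\subsection{Removal of the poles}\label{ss:regular}
For a variable $u$ of colour $i$, set
\[
N^0_u=k^{-1}*\Bigl(k\,\frac{\rho(u-t)}{\rho(u-s)}\Bigr),\qquad N_u^\pm=k^{-1}*M_u^\pm .
\]

\begin{thm}
Let $V,W$ have a common support $\Sigma$. For generic $z$, conjugating the action
on $V(z)\Dt W$ by $\sJ^{-1}$ gives
\begin{equation}\label{eq:Delta}
\begin{aligned}
\Delta\Phi_i(u)&=\pr{N_u^0}\,\Phi_i(u)\otimes\Phi_i(u),\\
\Delta x_i^+(g)&=x_i^+(g)\otimes1+\kappa_i^{-1}\oint g(u)\pr{N_u^+}(\Phi_i(u)\otimes1)\,du,\\
\Delta x_i^-(g)&=1\otimes x_i^-(g)-\kappa_i^{-1}\oint g(u)\pr{N_u^-}(1\otimes\Phi_i(u))\,du,
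\end{aligned}
\end{equation}
where the residues are taken on both supports. For $g$ a germ along $\Sigma$, these
operators are holomorphic at $z=0$, and their values there define a reduced
representation $V\otimes W$ with support $\Sigma$.
\end{thm}
\begin{pf}
The first formula follows from (L2). By Lemma \ref{ss:comm},
\[
\kappa_i[x_i^+(g)\otimes1,\sJ]=\oint_{\Sigma+z}g(u)\pr{M_u^+}(\Phi_i(u)\otimes1)\,du.
\]
For $u$ near the support of $W$, the only poles of $M_u^+$ are at $u=t_a$. By
Theorem \ref{ss:k} (3), the residue there is
$\kappa_ik(s;t')\rho(u-s)^{-1}\zeta(t'-u)$, where $t'=t\setminus t_a$. The factor
$\rho^{-1}$ moves $\Phi_i(u)$ to the left, and the factor $\zeta$ is left
multiplication by $x_i^+(u)$. The same integral over the support of $W$ is therefore
\[
\kappa_i\Bigl(\oint_\Sigma g(u)\,\Phi_i(u)\otimes x_i^+(u)\,du\Bigr)\sJ .
\]
Adding the two integrals gives the second formula. The third is obtained in the
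same way, the residue of $M_u^-$ at $u=s_a$ being $-\kappa_ik(s';t)\zeta(u-s')\rho(u-t)$.

For small $z$, the integrals in \eqref{eq:Delta} can be taken over fixed small
circles about points of $\Sigma$. For $u$ on these circles, $N_u^0$ and $N_u^\pm$
are regular on smaller discs by Lemma \ref{ss:main}. This proves holomorphy in
$z$. After multiplication by finitely many factors $\theta(u-s_a-c)$ and
$\theta(u-t_a-c)$, with $c\in\Z\hbar/2$, these kernels are holomorphic in $u$ as
well, by Lemma \ref{ss:division}. At $z=0$ the integrands are thus meromorphic in
$u$, with poles in $\Sigma+\Lambda$. The axioms and reducedness pass to the limit.
\end{pf}

The proof also shows that iterated products of $V_1(z_1),\dots,V_n(z_n)$, and the
operators \eqref{eq:F} on them, are holomorphic near $z=0$ when the $V_j$ have a
common support. It suffices to use larger circles at each step.

\subsection{The cocycle equation}\label{ss:cocycle}
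\begin{thm}
If $V_1,V_2,V_3$ are pairwise separated, then
\[
J_{V_1\Dt V_2,V_3}(\lambda)\,J_{V_1,V_2}(\lambda)=
J_{V_1,V_2\Dt V_3}(\lambda)\,J_{V_2,V_3}(\lambda-\hbar\wt^{(1)}).
\]
\end{thm}

We abbreviate the two sides as $X=J_{12,3}J_{12}$ and $Y=J_{1,23}J_{23}$. The
proof occupies \S\S\ref{ss:aux}--\ref{ss:poles}.

\subsection{An auxiliary module}\label{ss:aux}
For a tuple $t$ of generic complex numbers, let $\sM(t)$ be the space with basis
$e_B$, $B\subset\{1,\dots,r\}$, on which the shuffle algebra acts by
\[
x^+(G)e_B=\sum_{C\cap B=\emptyset}G(t_C)\,\zeta(t_B-t_C)\,e_{B\cup C}.
\]
The twist, the action of $x^+$ on a Drinfeld product, and the formula for
$\Delta x^+$ involve only the $x^+$ on the second factor. They therefore make sense
when that factor is $\sM(t)$.

By \eqref{eq:drinfeld}, each of $X,Y$ is the result of applying $x^+$ on $V_3$ to
an $\operatorname{End}(V_1\otimes V_2)$--valued meromorphic function which does
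not depend on $V_3$. Its values at generic points are matrix coefficients on
$\sM(t)$. We may thus take $V_3=\sM(t+z)$, with $t$ and $\lambda$ generic, and
study $U(z)=X^{-1}Y$.

\subsection{Behaviour in $z$}
Decompose $X,Y,U$ according to the weight $\gamma\in Q_+$ by which they raise
$V_3$. The components with $\gamma=0$ of $X$ and $Y$ both equal $J_{12}$, so that
$U_0=1$. In cases (R) and (T), the other components behave at infinity as in
Theorem \ref{ss:k} (4), since $\zeta^{\pm1}$ and $\Phi$ are bounded there.

In case (E), all components are $1$--periodic. Apply them to vectors of weights
$\nu_1,\nu_2$ in $V_1,V_2$, and set $\lambda'=\lambda-\hbar\nu_1-\hbar\nu_2$. Under
$z\mapsto z+\tau$, $X_\gamma$ is multiplied by $\e(m_{\lambda'}(\gamma))$. In
$Y_\gamma$, suppose that $J_{23}$ raises $V_3$ by $\gamma_1$, and that $J_{1,23}$
raises $V_2$ by $\delta$ and $V_3$ by $\gamma_2$. By the last formula in
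\eqref{eq:drinfeld}, the multiplier is the value of $\e$ at
\[
m_{\lambda'}(\gamma_1)+\bigl(\lambda-\hbar\nu_1+\tfrac\hbar2(\delta+\gamma_2),\gamma_2\bigr)
-\tfrac\hbar2(\delta,\gamma_2)-\hbar(\nu_2-\gamma_1,\gamma_2).
\]
This equals
$m_{\lambda'}(\gamma_1)+m_{\lambda'+\hbar\gamma_1}(\gamma_2)=m_{\lambda'}(\gamma)$.
By the last identity, $U_\gamma$ has the multiplier $\e(m_{\lambda'}(\gamma))$ as
well, and $m_{\lambda'}(\gamma)\notin\Lambda$ for $\gamma\neq0$.

In all three cases, it follows that $U=1$ as soon as $U$ is entire.

\subsection{Absence of poles}\label{ss:poles}
At a pole $z_0$, some $t_a+z_0$ lies in $\Sigma_j+\Lambda$, with $j=1$ or $2$. The
index $a$ is unique because $t$ is generic, and by quasi--periodicity we may assume
that $t_a+z_0\in\Sigma_j$. Write $P\sim P'$ if $P^{-1}P'$ is holomorphic at $z_0$.
For unitriangular operators this is an equivalence relation. By \eqref{eq:F},
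$X\sim\sJ_{12,3}$.

Suppose that $j=2$. By \eqref{eq:drinfeld} and \eqref{eq:M},
\[
\sJ_{12,3}=\sum\pr{x^-(u)\otimes x^-(s)\Phi(u)\otimes x^+(t),M_u^+},
\]
so Lemma \ref{ss:main} gives $X\sim\sJ_{23}$. On the other hand, $J_{1,23}$ is built
from the currents $x^+$ of $V_2\Dt V_3$, integrated against functions which are
holomorphic near the colliding supports. By Theorem \ref{ss:regular},
$\sJ_{23}^{-1}J_{1,23}\sJ_{23}$ is holomorphic. Hence $Y\sim\sJ_{23}$.

Suppose that $j=1$. Then $J_{23}$ is holomorphic, so $Y\sim\sJ_{1,23}$. By
\eqref{eq:drinfeld} and Lemma \ref{ss:main},
\begin{align*}
\sJ_{12,3}&=\sum\pr{x^-(s)\otimes\Phi(s)x^-(u)\otimes x^+(t),M_u^+}
\sim\pr{x^-(s)\otimes\Phi(s)\otimes x^+(t),k},\\
\sJ_{1,23}&=\sum\pr{x^-(s)\otimes\Phi(t)x^+(u)\otimes x^+(t),M_u^-}
\sim\pr{x^-(s)\otimes\Phi(t)\otimes x^+(t),k}.
\end{align*}
The two right--hand sides are equivalent, by the same lemma applied to
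$k\,\Phi(t)/\Phi(s)$. In both cases $X\sim Y$, which proves Theorem \ref{ss:cocycle}.\qed

\subsection{The monoidal structure}\label{ss:monoidal}
\begin{thm}
The reduced representations supported in $S$ form a monoidal category under
$\otimes$. Its associator $\mathsf a$ satisfies
\begin{equation}\label{eq:assoc}
\mathsf a\,F_{V_1\otimes V_2,V_3}(\lambda)\,F_{V_1,V_2}(\lambda)
=F_{V_1,V_2\otimes V_3}(\lambda)\,F_{V_2,V_3}(\lambda-\hbar\wt^{(1)}),
\end{equation}
that is, $F$ is a dynamical tensor structure on the forgetful functor. In cases (R)
and (T), $\mathsf a=1$. The eigenvalues of $\Phi_i(u)$ on $V\otimes W$ are the
products of its eigenvalues on $V$ and $W$.
\end{thm}
\begin{pf}
Shift the $V_j$ by small generic $z_j$. By naturality of $\sJ$, each bracketed
product is identified with the Drinfeld product by a composition of twists. Hence
$\mathsf a=(\sJ_{1,23}\sJ_{23})^{-1}\sJ_{12,3}\sJ_{12}$ is a natural isomorphism
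which satisfies the pentagon axiom, and Theorem \ref{ss:cocycle} is equivalent to
\eqref{eq:assoc}. The operators $F^{\pm1}$ in \eqref{eq:assoc} are holomorphic at
$z=0$. So is $\mathsf a^{\pm1}$ therefore, and all identities pass to the limit.
The unit is the trivial representation, for which $\sJ=1$. The last assertion holds
because $\pr{N_u^0}$ is unitriangular.
\end{pf}

Together with \S\ref{ss:dictionary}, this proves Theorem \ref{ss:iA}.

\subsection{Yangians and quantum loop algebras}\label{ss:yangian}
\begin{prop}
Consider case (R), respectively (T).
\begin{enumerate}
\item The Drinfeld generators act on $V(z)\otimes W$ by polynomials in $z$,
respectively $\e(\pm z)$.
\item With $K_i=1$, respectively $K_i=q^{d_i\alpha_i^\vee}$,
\[
\Delta x_i^+(1)=x_i^+(1)\otimes1+K_i\otimes x_i^+(1),\qquad
\Delta x_i^-(1)=x_i^-(1)\otimes K_i^{-1}+1\otimes x_i^-(1).
\]
\item If $V$ is irreducible, $\sJ$ is the only unitriangular rational function
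of $z$, respectively $\e(z)$, for which (1) holds and $\sJ-1$ behaves at infinity
as prescribed by Theorem \ref{ss:k} (4).
\end{enumerate}
\end{prop}
\begin{pf}
(1) These actions are rational. For any $z_0$, the representations $V(z_0)$ and $W$
can be given a common support, since in case (T) only the image of a support in
$\C/\Z$ matters. By Theorem \ref{ss:regular}, there are no poles.

(2) Let $\epsilon$ be the kernel with $\pr\epsilon=1\otimes x_i^+(1)$. In
\eqref{eq:k}, the terms of $M_u^+$ in which $u$ is not last contain two factors
$\sigma$, which depend on $u$ with opposite signs. They are $O(u^{-2})$ in case (R),
and vanish at both ends in case (T). The remaining terms give
$N_u^+=\kappa_i\epsilon/u+O(u^{-2})$ in case (R). In case (T), they show that $N^+_u$
tends to $2\pi\iota\kappa_i\epsilon$ as $\im u\to-\infty$, and to $0$ as
$\im u\to+\infty$. Now evaluate the integral \eqref{eq:Delta} at infinity. The
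argument for $x^-$ is the same.

(3) Let $U=\sum U_\beta$ be the ratio of two such functions, where $U_\beta$
lowers the weight of $V$ by $\beta$. It intertwines two polynomial actions of
$x_i^+(g)$, for $g$ a polynomial in $u$, respectively $\e(\pm u)$. In both, the
component which raises the weight of $V$ by $\alpha_i$ is $x_i^+(g)\otimes1$, and
all others are lower. If $\beta$ is minimal with $U_\beta$ singular at some point,
the leading Laurent coefficient of $U_\beta$ there commutes with every
$x_i^+(g)\otimes1$. This contradicts \eqref{eq:schur}. So $U$ is entire, and equals $1$.
\end{pf}

For $\g$ of finite type, the twist $\mathcal R^-$ of \cite{GTLW} has the properties
in (3). Thus, for $V$ irreducible, $V\otimes W$ is Drinfeld's standard tensor
product of Yangian modules, and \eqref{eq:k} is a closed formula for $\mathcal R^-$.

\section{$R$--matrices}\label{s:R}

\subsection{The abelian part}
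Let $V,W$ be irreducible and separated, and let $A^V_i,A^W_i$ be the eigenvalues of
$\Phi_i$ on their highest weight vectors. By \eqref{eq:drinfeld}, on $V\Dt W$,
\begin{equation}\label{eq:hw}
x^-(H)\,\Omega\otimes\Omega=
\sum\pr{x^-(s)\otimes x^-(t),\frac{H(s,t)A^W(s)}{\zeta(t-s)}}\Omega\otimes\Omega .
\end{equation}
The factor multiplying $H$ is invertible, so $\Omega\otimes\Omega$ generates
$V\Dt W$. Using first the $x^+$ supported on $\Sigma_V$, and then those supported on
$\Sigma_W$, we see that its multiples are the only vectors killed by all the $x^+$.
Hence $V\Dt W$ is irreducible, and so is $W\Dt V$.

By Lemma \ref{ss:comm}, an irreducible representation with a given support is
determined by its highest weight and the eigenvalues of the $\Phi_i$ on $\Omega$.
The two products are therefore isomorphic. Let $R^0$ be the isomorphism which fixes
$\Omega\otimes\Omega$, composed with the flip. Comparing \eqref{eq:hw} for the two
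orders shows that $R^0$ acts on $\pr{x^-(s)\otimes x^-(t),H}\Omega\otimes\Omega$ by
\begin{equation}\label{eq:R0}
H\longmapsto H\,\frac{A^V(t)}{A^W(s)}\,\rho(s-t).
\end{equation}
In particular, on $V(z)\otimes W$ it is a meromorphic function $R^0(z)$.

\subsection{}\label{ss:R}
For irreducible $V,W$ of highest weights $\mu_1,\mu_2$, define
\[
R_{V,W}(z,\lambda)=J_{W,V(z)}(\lambda)_{21}^{-1}\;R^0(z)\;J_{V(z),W}(\lambda).
\]

\begin{thm}\hfill
\begin{enumerate}
\item $R_{W,V}(-z,\lambda)_{21}R_{V,W}(z,\lambda)=1$, and \eqref{eq:dybe} holds on
every triple of irreducible representations.
\item In case (E), $R$ is $1$--periodic in $z$. Let $Q_1,Q_2,Q_{12}$ be the values
of $\e\bigl((\lambda,\nu)-\hbar(\nu,\nu)/2\bigr)$ at $\nu=\wt^{(1)}$, $\wt^{(2)}$ and
$\wt^{(1)}+\wt^{(2)}$. Then
\[
R(z+\tau,\lambda)=\e\bigl(\hbar(\mu_1,\mu_2)\bigr)\,Q_{12}\,Q_2^{-1}R(z,\lambda)\,Q_1^{-1}.
\]
\item In cases (R) and (T), $R$ does not depend on $\lambda$. It is rational in $z$,
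respectively $\e(z)$, and is regular and invertible at infinity. Its composition with
the flip intertwines $V(z)\otimes W$ and $W\otimes V(z)$.
\end{enumerate}
\end{thm}
\begin{pf}
Let $V_1(z_1),\dots,V_n(z_n)$ be irreducible and pairwise separated. Their Drinfeld
products in all orders are canonically identified with one irreducible
representation $L$. For an order $\pi$, iterating $J$ gives a map
$J_\pi(\lambda):V_1\otimes\dots\otimes V_n\to L$, which by Theorem \ref{ss:cocycle}
does not depend on the bracketing. Bracketing two neighbours together, and using the
naturality of $J$, gives
\begin{equation}\label{eq:exchange}
J_{\dots ji\dots}^{-1}\,J_{\dots ij\dots}
=R_{ij}\Bigl(z_i-z_j,\lambda-\hbar\sum\nolimits_l\wt^{(l)}\Bigr),
\end{equation}
where $l$ runs over the factors to the left of the pair. This implies unitarity, and
shows that both sides of \eqref{eq:dybe} equal $J_{321}^{-1}J_{123}$.

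By Theorem \ref{ss:k} (1), the shift $z\mapsto z+\tau$ conjugates $J_{V(z),W}$ by
$Q_1$, and $(J_{W,V(z)})_{21}$ by $Q_2^{-1}$. By \eqref{eq:R0}, it multiplies $R^0$ by
$\e\bigl(\hbar(\mu_1,\mu_2)-\hbar(\wt^{(1)},\wt^{(2)})\bigr)$. This gives (2). Part (3)
follows from Theorem \ref{ss:k} (4) and \eqref{eq:R0}.
\end{pf}

This completes the proofs of Theorems \ref{ss:iB} and \ref{ss:iC}.

\subsection{Example}
Let $\g=\mathfrak{sl}_2$, and $V=W=\C v_+\oplus\C v_-$ with
$\Phi(u)v_\pm=\theta(u\pm\hbar)\theta(u)^{-1}v_\pm$ and $x^\pm(g)v_\mp=g(0)v_\pm$.
Write $\lambda$ for $(\lambda,\alpha)$. The only off--diagonal entry of $J$ is
$\theta(\hbar)\sigma(z;\lambda)$, and we obtain
\begin{align*}
R\,v_+\otimes v_-&=\frac{\theta(z)\theta(\lambda+\hbar)\theta(\lambda-\hbar)}{\theta(z+\hbar)\theta(\lambda)^2}\,v_+\otimes v_-
+\frac{\theta(\hbar)\theta(\lambda+z)}{\theta(z+\hbar)\theta(\lambda)}\,v_-\otimes v_+,\\
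R\,v_-\otimes v_+&=\frac{\theta(\hbar)\theta(\lambda-z)}{\theta(z+\hbar)\theta(\lambda)}\,v_+\otimes v_-
+\frac{\theta(z)}{\theta(z+\hbar)}\,v_-\otimes v_+ .
\end{align*}
This is Felder's $R$--matrix, up to a diagonal gauge transformation.

\section{Weight functions}\label{s:weight}

In this section we work in case (T) or (E). Let $V$ be irreducible, with highest
weight $\mu$, and with
\[
A_i(u)=\prod_{b\in\mathbf b_i}\frac{\theta(u-b+d_i\hbar)}{\theta(u-b)},
\]
where the $\mathbf b_i$ are finite multisets in $\Sigma$ (see \cite[\S9.1]{GTL3}). Let
$\Omega^*$ be the highest weight covector, and write $|t|=\sum t_a$.

\subsection{}\label{ss:omega}
The \emph{weight function} $\omega(t;\lambda)\in V_{\mu-\beta}$, for $t$ of weight
$\beta$, is defined by
\[
J_{V,\sM(t)}(\lambda)^{-1}\,\Omega\otimes e_\emptyset=\sum_B\omega(t_B;\lambda)\otimes e_B .
\]
It is obtained by applying $x^-(\cdot)\Omega$ to an alternating sum of products of
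kernels $k_\gamma$. In case (T), it therefore satisfies the estimates of Theorem
\ref{ss:k} (4). In case (E), part (1) of that theorem shows that
\begin{equation}\label{eq:mult}
t_a\mapsto t_a+\tau\quad\text{multiplies $\omega$ by}\quad
\e\bigl((\lambda-\hbar\mu+\hbar\beta/2,\alpha_{i(a)})\bigr).
\end{equation}

Let $V=V_1\Dt\dots\Dt V_n$ with irreducible factors, and set $\omega_\pi=J_\pi^{-1}\omega$. Then
\begin{equation}\label{eq:comult}
\omega_{1\dots n}(t)=\sum_{t=t^1\sqcup\dots\sqcup t^n}\ \bigotimes_j
\omega_{V_j}\Bigl(t^j;\lambda-\hbar\sum_{l<j}\wt^{(l)}\Bigr)
\prod_{j<l}A^{V_l}(t^j)\,\zeta(t^j-t^l).
\end{equation}
For $n=2$, apply the inverse of the cocycle equation to
$\Omega\otimes\Omega\otimes e_\emptyset$, and use that $x^+(G)$ acts on
$\Omega\otimes\sM(t)\subset V_2\Dt\sM(t)$ as $1\otimes x^+(GA^{V_2})$. The general case
follows by induction.

\subsection{Admissible functions}\label{ss:admissible}
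Set $t_0=0$. We call \emph{arcs} the following affine functions, each of the form
$\ell=t_{\rm head}-t_{\rm tail}+\text{const}$:
\[
t_a-t_{a'}+c_{i(a)i(a')}\quad(a\neq a',\ c_{i(a)i(a')}\neq0),\qquad
t_a-b,\quad b-d_{i(a)}\hbar-t_a\quad(b\in\mathbf b_{i(a)}).
\]
They form a directed graph on $\{0,1,\dots,r\}$. Given an ordering $w$ of this set, an
arc is \emph{forward} if its tail precedes its head, and \emph{backward} otherwise. Let
$\sd(t)$ be the product of the $\theta(t_a-b)$ and of the $\theta(t_a-t_{a'})$ with $a<a'$
and $c_{i(a)i(a')}\neq0$. Put
\[
\widehat Z_w=Z_w\prod_{a\text{ after }0}A(t_a)=\pm\frac1\sd\prod_{\ell\text{ backward}}\theta(\ell),
\qquad
\mathsf E=A(t)\prod_{a\neq a'}\zeta(t_a-t_{a'})=\pm\frac1{\sd^2}\prod_\ell\theta(\ell).
\]
The sections of $\cA=\sum_w\cO\widehat Z_w$ are called \emph{admissible}. Let
$\cA'\subset\cA$ be generated by the $\widehat Z_w$ for which $0$ is not first.

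\begin{prop}
The components of $\omega$ are admissible on $\C^r$, and so are those of each term of
\eqref{eq:comult}. Along $\Sigma^r$, one has $\Omega^*x^+(G)\,\omega\equiv AG\bmod\cA'$ for
every $G\in\cS_\beta$.
\end{prop}
\begin{pf}
Take $t$ generic and close to $\Sigma^r$. By \eqref{eq:Delta} and \eqref{eq:F}, conjugating
the action of $x_i^+(g)$ on $V\Dt\sM(t)$ by $J^{-1}$ gives an operator
$x_i^+(g)\otimes1+\sum_nE_n\otimes x^+(G_n)$, where the $G_n\in\cS$ have non--zero weight.
Applying it to $J^{-1}\Omega\otimes e_\emptyset$, we find
\[
x_i^+(g)\,\omega=\omega\circ(gA_i)-\sum_nG_n\circ(E_n\omega).
\]
Right multiplication by $gA_i$ preserves $\cA$ and $\cA'$, and left multiplication by
$G_n$ maps $\cA$ to $\cA'$. The congruence follows by induction on $\beta$. The covectors
$\Omega^*x^+(G)$ span $V_{\mu-\beta}^*$, so $\omega$ is admissible along $\Sigma^r$. Any
other point is reached by enlarging $\Sigma$ and using quasi--periodicity.

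For the terms of \eqref{eq:comult}, it suffices to take $n=2$. By the above, a term is
locally a combination of functions $\widehat Z$ attached to orderings with two vertices
$0_1,0_2$, one for each factor. Near a given point, divide the variables into a first class,
those in $\Sigma_1+\Lambda$, and a second class, the others. The factors $\zeta$ between the
classes are units, and so is $A^{V_j}(t_a)$ unless $t_a$ is in the $j$th class. We may
therefore interleave the two classes so that $0_1$ and $0_2$ become adjacent.
\end{pf}

\subsection{The residue pairing}\label{ss:residue}
For admissible germs $\psi=\sum g_w\widehat Z_w$ and $\chi$ along $\Sigma^r$, set
\[
(\psi,\chi)=\sum_{w:\ 0\text{ first}}\Res_w\frac{g_w\widehat Z_w\,\chi}{\mathsf E},
\]
where $\Res_w$ is the sum over $\Sigma^r$ of the iterated residues taken in the order $w$.

\begin{lem}
This pairing is well defined and symmetric, and vanishes on $\cA'$. There is a constant
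$C_\beta\neq0$ such that, if $G\in\cS_\beta$ and the $\Sym_\beta$--average of $\chi$ is
congruent to $AG$ modulo $\cA'$, then $(\omega,\chi)=C_\beta\,x^-(G)\Omega$.
\end{lem}
\begin{pf}
The function $f\widehat Z_w\widehat Z_{w'}/\mathsf E$ has poles only along the arcs which are
forward for both orderings. Suppose that $0$ is first in $w$ but not in $w'$. Among the vertices
preceding $0$ in $w'$, the first one for $w$ is the head of no such arc, so $\Res_w$ vanishes.
If $0$ is first in both, $\Res_w$ and $\Res_{w'}$ are integrals over small tori whose radii
increase along each such arc. This condition on the radii is convex, so the two agree. This
proves the first assertion.

Iterating Lemma \ref{ss:comm} gives $(AG',AG)=C_\beta\,\Omega^*x^+(G')x^-(G)\Omega$, with
$C_\beta=|\Sym_\beta|\prod_a\kappa_{i(a)}$. The second assertion now follows from Proposition
\ref{ss:admissible}.
\end{pf}

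Thus $V_{\mu-\beta}$ and its dual are both the quotient of $\cS_\beta$ by the radical of the
form $(AG',AG)$. This radical is stable under multiplication by symmetric holomorphic germs.
Let $\mathsf T$ be the operator on $V_{\mu-\beta}$ induced by $\e(-|t|)$, and choose
$\varrho\in\h^*$ with $(\varrho,\alpha_i)=1$ for all $i$. In case (E), the identity
$\sigma(y;m-\tau)=\e(y)\sigma(y;m)$ gives $k(\lambda-\tau\varrho)=\e(|s|-|t|)k(\lambda)$, whence
\begin{equation}\label{eq:shift}
\omega(t;\lambda-N\tau\varrho)=\e(-N|t|)\,\mathsf T^{-N}\omega(t;\lambda),\qquad N\in\Z.
\end{equation}

\section{Monodromy of the $q$KZ equations}\label{s:qKZ}

\subsection{The phase function}
We now use cases (T) and (E) together, and distinguish them by superscripts. Assume that the
$\mathbf b_i$ lie in an elliptic support $\Sigma$, which is then also a trigonometric one. Let
$V^T,V^E$ be the corresponding irreducible representations, so that $V^E=\Theta(V^T)$ by
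\cite[\S9.1]{GTL3}. Write $(x)_\infty=\prod_{n\geq0}(1-\e(x+n\tau))$, and set
\begin{gather*}
\upsilon_{ij}(x)=\frac{(x)_\infty(-x)_\infty}{(c_{ij}+x)_\infty(c_{ij}-x)_\infty},\qquad
\upsilon_i(u)=\prod_{b\in\mathbf b_i}\frac{(b-u)_\infty}{(b-d_i\hbar-u)_\infty},\\
\Upsilon(t)=\prod_{a<a'}\upsilon_{i(a)i(a')}(t_a-t_{a'})\prod_a\upsilon_{i(a)}(t_a).
\end{gather*}
By the triple product formula, $\Upsilon$ equals $\sd^T\sd^E/\prod_\ell(\ell)_\infty$ up to a
nowhere vanishing entire factor, and
\begin{gather}
(\zeta^T\zeta^E\upsilon)_{ij}(x)=\frac{(x-c_{ij})_\infty}{(x+c_{ij})_\infty},\qquad
(A^TA^E\upsilon)_i(u)=\prod_b\frac{(u-b+d_i\hbar)_\infty}{(u-b)_\infty},\label{eq:P}\\
(\zeta^T\upsilon)_{ij}(x+\tau)=\zeta_{ij}^T(-x)\upsilon_{ij}(x),\qquad
(A^T\upsilon)_i(u+\tau)=\e\bigl(\tfrac\hbar2(\mu,\alpha_i)\bigr)\upsilon_i(u).\label{eq:step}
\end{gather}

\subsection{The hypergeometric pairing}\label{ss:pairing}
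Let $\phi\in\cA^T$ and $\psi\in\cA^E$ be admissible on $(\C/\Z)^r$. For $y\in\mathbb R^r$, let
$P_y$ be the product of those factors $1-\e(\ell+n\tau)$, $n\geq0$, for which
$\im(\ell+n\tau)\leq0$ on the torus $\im t=y$. We say that this torus is \emph{adapted} to $\psi$
if $P_y$ divides $\sd^E\psi$, and to $\phi$ if $P_y$ divides $\sd^T\phi$.

\begin{prop}
The function $\psi$ is a finite sum of $1$--periodic functions $\psi_\alpha$ which have adapted
tori $\mathcal C_\alpha$, and so is $\phi$. The number
\[
I(\phi,\psi)=|\Sym_\beta|^{-1}\sum_\alpha\int_{\mathcal C_\alpha}\phi\,\psi_\alpha\,\Upsilon\,dt
\]
does not depend on these choices, and can be computed by decomposing $\phi$ instead.
\end{prop}
\begin{pf}
Let $\mathcal C_w$ be a torus on which $\im\ell>0$ for all arcs which are forward for $w$. It is
adapted to the multiples of $\widehat Z^E_w$. Since $(\C/\Z)^r$ is Stein, Cartan's Theorem B
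gives a global decomposition $\psi=\sum g_w\widehat Z_w^E$.

For $\phi$, let $P_w$ be the product of the $1-\e(\ell+n\tau)$ over the backward arcs and
$0\leq n\leq n_0$. For $n_0$ large, $\mathcal C_w$ is adapted to the multiples of $P_w/\sd^T$. By
Theorem B again, it suffices to show that near any point, each $\sd^T\widehat Z^T_{w'}$ is
divisible by some $P_w$. Call an arc \emph{active} if $\ell+n\tau\in\Z$ at this point for some
$n\geq0$. The sum of the arcs of a simple cycle is a constant in $\Sigma-\Sigma$, and
$(\Sigma-\Sigma)\cap(\Z+\tau\Z)=\{0\}$. Hence $n=0$ for every arc on a cycle of active arcs. Delete
the arcs which lie on such a cycle and are backward for $w'$. The remaining active arcs contain
no cycle, so they are all forward for some $w$. This $w$ has the required property.

Finally, suppose that $y$ is adapted to a summand of $\phi$, and $y'$ to a summand of $\psi$. The
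product of these summands with $\Upsilon$ is holomorphic wherever $\im t$ lies on the segment
$[y,y']$, so its integrals over the two tori agree. Summing over all pairs proves the rest.
\end{pf}

\subsection{Non--degeneracy}\label{ss:nondeg}
\begin{prop}
The tensor $I(\omega^T,\omega^E(\lambda))\in V^T_{\mu-\beta}\otimes V^E_{\mu-\beta}$ is meromorphic in
$\lambda$, and non--degenerate for generic $\lambda$.
\end{prop}
\begin{pf}
Meromorphy is clear if we decompose $\omega^T$. Fix a generic $\lambda$, and let
$\phi=\Omega^*x^+(G)\omega^T$ and $\chi=\phi\,\Upsilon\,\mathsf E^E$.

We first check that $\chi$ is admissible in the elliptic sense along $\Sigma^r-\tau n$, for every
$n\in\Z^r$. Up to a unit, $\sd^E\chi=\sd^T\phi\prod_\ell(\tau-\ell)_\infty$. Set $n_0=0$. At such a
point, an arc with $\theta^E(\ell)=0$ takes the value $(n_{\rm tail}-n_{\rm head})\tau$. Thus
$(\tau-\ell)_\infty$ vanishes if $n_{\rm tail}>n_{\rm head}$, and $\theta^T(\ell)$ vanishes if
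$n_{\rm tail}=n_{\rm head}$. The contribution of $\widehat Z^T_{w'}$ to $\chi$ is therefore a multiple
of $\widehat Z^E_w$, where $w$ orders the vertices by increasing $n_a$, with ties broken by $w'$.

Write $\omega^E=\sum g_w\widehat Z_w^E$, and fix a large $Y$. In the integral over $\mathcal C_w$ which
contributes to $I(\phi,\e(-N|t|)\omega^E)$, move the variables down to depth about $Y$, one at a time in
the order $w$, keeping their relative heights. The terms in which some variable remains integrated are
$O(e^{-2\pi N(Y-C)})$ as $N\to+\infty$, with $C$ independent of $Y$. The other terms occur only if $0$
is first in $w$, and are iterated residues at points of $\Sigma^r-\tau n$, $n\in\Z_{\geq0}^r$. Up to an
error of the same size, we may include exactly those with $\sum n_a$ below a fixed large bound.
Translate them back to $\Sigma^r$ by quasi--periodicity. By Lemma \ref{ss:residue}, the residues with a
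given $n$ add up to $p^{N\sum n_a}\,\mathsf T^Nv_n$, where $v_n\in V^E$ does not depend on $N$. Choose $Y$
with $e^{2\pi(Y-C)}>\|\mathsf T^{-1}\|$. Then \eqref{eq:shift} gives
\[
\lim_{N\to\infty}I\bigl(\phi,\omega^E(\lambda-N\tau\varrho)\bigr)=v_0 .
\]

Along $\Sigma^r$, the functions $\Upsilon\mathsf E^E$, $A^T/A^E$ and $\zeta^T/\zeta^E$ are units. Hence the
trigonometric and elliptic spaces $\cS_\beta$ coincide, and their residue forms differ by a symmetric
unit, so that they have the same radical. By Proposition \ref{ss:admissible} and Lemma \ref{ss:residue},
$v_0=x^-(fG)\Omega$ for a symmetric unit $f$ which does not depend on $G$. The map
$\Omega^*x^+(G)\mapsto v_0$ is thus an isomorphism.
\end{pf}

\subsection{The Kohno--Drinfeld theorem}\label{ss:KD}
Let $V_1,\dots,V_n$ be irreducible representations as above, with highest weights $\mu_j$. Set
$\mu=\sum\mu_j$, fix a weight $\nu=\mu-\beta$, and put $\eta=\lambda-\hbar\nu/2$. The $q$KZ equations for a
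function with values in $(V_1^T\otimes\dots\otimes V_n^T)_\nu$ are $f(z+\tau\delta_j)=K_j(z)f(z)$, where
$(\delta_j)$ is the standard basis of $\C^n$ and
\begin{multline*}
K_j(z)=R^T_{j,j-1}(z_j+\tau-z_{j-1})\cdots R^T_{j1}(z_j+\tau-z_1)\\
\cdot\e\bigl(-(\eta,\wt^{(j)})\bigr)\,R^T_{jn}(z_j-z_n)\cdots R^T_{j,j+1}(z_j-z_{j+1}).
\end{multline*}
For generic $z$, the $V_j^E(z_j)$ are separated, and \S\ref{ss:pairing} applies to the Drinfeld product
of the $V_j(z_j)$. For an order $\pi$ of the factors, define
\[
\Psi_\pi(z)=I(\omega^T_{1\dots n},\omega^E_\pi)\in
(V_1^T\otimes\dots\otimes V_n^T)_\nu\otimes(V_1^E\otimes\dots\otimes V_n^E)_\nu .
\]

\begin{thm}
For generic $\lambda$, each $\Psi_\pi$ extends to a meromorphic function of $z$, and the following holds.
\begin{enumerate}
\item $\Psi_\pi(z+\tau\delta_j)=(K_j(z)\otimes D_{\pi,j})\Psi_\pi(z)$, where $D_{\pi,j}$ acts by a non--zero
constant on each tensor product of weight spaces.
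\item $\Psi_\pi$ is a holomorphic function of the variables $\e(z_{\pi_j}-z_{\pi_{j+1}})$ near the origin,
and its value at the origin is non--degenerate.
\item With $l$ running over the factors to the left of the pair $i,j$,
\[
\Psi_{\dots ji\dots}(z)=\Bigl(1\otimes R^E_{ij}\bigl(z_i-z_j,\lambda-\hbar\textstyle\sum_l\wt^{(l)}\bigr)\Bigr)
\Psi_{\dots ij\dots}(z).
\]
\end{enumerate}
\end{thm}

By (1) and (2), $(1\otimes\prod_jD_{\pi,j}^{-z_j/\tau})\Psi_\pi$ is an asymptotic fundamental solution of the
$q$KZ equations in the zone $\im z_{\pi_1}\gg\dots\gg\im z_{\pi_n}$. Part (3) computes the connection
matrices, and so Theorem \ref{ss:iD} follows. Part (3) is immediate from \eqref{eq:exchange}, and the
meromorphic extension follows from (1) and (2), which we now prove.

\subsection{Proof of (1)}
The space $\cA^E$ is unchanged by $z\mapsto z+\tau\delta_j$. By \eqref{eq:mult} and \eqref{eq:comult}, this
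shift multiplies the component of $\omega_\pi^E$ in a product of weight spaces by a constant. We may
therefore replace $\omega^E_\pi$ by a fixed admissible function $\psi$ with the multipliers \eqref{eq:mult}.
In view of \eqref{eq:exchange}, and after relabelling, it suffices to prove that
\begin{equation}\label{eq:cyclic}
I_{z+\tau\delta_1}(\omega^T_{12\dots n},\psi)=
\e\bigl((\eta,\mu_1-\wt^{(1)})-\tfrac\hbar2(\mu_1,\beta)\bigr)\,I_z(\omega^T_{2\dots n1},\psi).
\end{equation}

Compare the terms of \eqref{eq:comult} on the two sides which correspond to the same partition of $t$.
They are admissible by Proposition \ref{ss:admissible}. Let $\beta_1$ be the weight of $t^1$, and substitute
$t^1+\tau$ for $t^1$ on the left. By \eqref{eq:step}, the product of $\Upsilon$ with the left--hand term
becomes its product with the right--hand term, multiplied by
\[
\e\bigl(\tfrac\hbar2(\mu-\mu_1,\beta_1)-\tfrac\hbar2(\mu_1,\beta-\beta_1)\bigr).
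\]
The function $\psi$ is multiplied by $\e\bigl((\lambda-\hbar\mu+\hbar\beta/2,\beta_1)\bigr)$. The product of
these two factors is the one in \eqref{eq:cyclic}. The substitution turns a decomposition
$\sum g_w\widehat Z_w^E$ into another one of the same form. If the gaps between the heights of $\mathcal C_w$
are large enough, the shifted torus is still adapted. Proposition \ref{ss:pairing} now gives \eqref{eq:cyclic}.\qed

\subsection{Proof of (2)}
By Theorem \ref{ss:R} (3), we may replace $\omega^T_{1\dots n}$ by $\omega^T_\pi$, and hence assume that
$\pi=(1\dots n)$. Set $\xi_j=\e(z_j-z_{j+1})$. Expand $\omega^E_\pi$ by \eqref{eq:comult}, and decompose each
$\omega^E_{V_j}$ as in \S\ref{ss:pairing}. For $j<l$, the numerator of a term is divisible by $\theta^E(\ell)$ for
every arc from the $j$th group to the $l$th. Here a group consists of a tuple $t^j$ and the roots $b$ of
$V_j(z_j)$. On the product of the tori of the factors, shifted by the $z_j$, the arcs in the opposite direction
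have $\im\ell>0$ when $\xi$ is small. This product torus is therefore adapted.

Use the $t^j-z_j$ as variables of integration. By \eqref{eq:P}, the factors of $\omega^E_\pi\Upsilon$ which join
different groups are holomorphic at $\xi=0$. The function $\omega^T_\pi$ is rational in $\xi$, and on the torus
its denominator is a monomial times a unit near $\xi=0$. By the estimates of \S\ref{ss:omega}, it is bounded as
each $\xi_j\to0$. Hence it is holomorphic at $\xi=0$, and so is $\Psi_\pi$.

By the same estimates, a term of $\omega^T_\pi$ vanishes at $\xi=0$ if it assigns to $V_j$ a variable of a tuple
$t^l$ with $l>j$. Thus $\Psi_\pi|_{\xi=0}$ is block triangular with respect to the weights of the individual
factors, and in a diagonal block the trigonometric and elliptic partitions of $t$ must coincide. For such terms,
\eqref{eq:P} shows that the factors joining different groups tend to $1$. The diagonal blocks are therefore
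\[
\bigotimes_jI\Bigl(\omega^T_{V_j},\omega^E_{V_j}\bigl(\lambda-\hbar\textstyle\sum_{l<j}\wt^{(l)}\bigr)\Bigr),
\]
and these are non--degenerate by Proposition \ref{ss:nondeg}.\qed

\end{document}
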